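\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}

\title{Conjugation spaces and truncated restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Complex Grassmannians, toric manifolds and coadjoint orbits carry
involutions whose fixed sets reproduce their mod $2$ cohomology ring with
the degrees halved. Hausmann, Holm and Puppe explained this by proving
that a compact Hamiltonian $T$-manifold $M$ with a compatible
anti-symplectic involution is a conjugation space whenever $M^T$ is one.
We give a short proof of this theorem. In place of constructing a
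cohomology frame at each critical level of the moment map, we show by the
five lemma that one natural map, a truncation of the restriction to the
real locus, remains bijective. The method also yields the converse.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Complex conjugation on $\bbc P^n$ fixes $\bbr P^n$, and the mod $2$
cohomology rings of these two spaces differ only by a halving of degrees.
Hausmann, Holm and Puppe \cite{HHP} found the structure behind this
example and many others. To recall it, write $H^*$ for singular cohomology
with coefficients in $\bbz_2$, and $H^*_C$ for Borel cohomology with
respect to the group $C$ of order two. A pair $P=(X,Y)$ with an involution
$\tau$ has a \emph{real locus} $P^\tau=(X^\tau,Y^\tau)$, and there are
restriction maps
\[
\rho\colon H^*_C(P)\to H^*(P),\qquad
r\colon H^*_C(P)\to H^*_C(P^\tau)=H^*(P^\tau)[u],
\]
where $\deg u=1$. An \emph{$H^*$-frame} for $P$ consists of
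\begin{enumerate}
\item[(a)] additive isomorphisms $\kappa\colon H^{2m}(P)\to H^m(P^\tau)$, and
\item[(b)] additive sections $\sigma\colon H^{2m}(P)\to H^{2m}_C(P)$ of $\rho$,
\end{enumerate}
for all $m\ge0$, related by the \emph{conjugation equation}
\begin{equation}\label{conj}
r\sigma(a)=\kappa(a)u^m+(\text{terms of lower degree in }u).
\end{equation}
If $P$ has an $H^*$-frame and $H^{odd}(P)=0$, it is called a
\emph{conjugation pair}, or a \emph{conjugation space} when $Y$ is empty.

Let a torus $T$ act in a Hamiltonian fashion on a compact symplectic
manifold $M$. Let $\tau$ be an anti-symplectic involution which is
\emph{compatible} with the action, meaning that $\tau(gx)=g^{-1}\tau(x)$.
The main theorem of Hausmann, Holm and Puppe \cite[Theorem~8.3]{HHP} says
that $M$ is a conjugation space as soon as $M^T$ is one. The purpose of
this note is to give a simpler proof, under the same hypotheses
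(Theorem~\ref{main}).

The original proof goes up through the critical levels of a component of
the moment map, as in the work of Duistermaat \cite{Du}, and so does ours.
Its difficult step is the extension of a frame over a triple
\cite[Proposition~4.1]{HHP}. There, an injectivity lemma and a descending
induction on the powers of $u$ are used to split the exact sequences. Three
auxiliary sections are then chosen, provisional maps $\kappa$ and $\sigma$
are built from them, and both are corrected until \eqref{conj} holds.

We avoid this construction by running the induction on the
\emph{truncated restriction}
\[
\lambda\colon H^n_C(P)\longrightarrow H^{\le n/2}(P^\tau),
\]
which keeps the coefficients of $r(x)$ of degree at most $n/2$. Unlike a
frame, $\lambda$ exists for every pair and is obviously natural, so there
is nothing to choose or to correct. The step for triples becomes a
comparison of two degrees followed by the five lemma
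(Proposition~\ref{triples}). Two other ingredients of \cite{HHP} also
drop out. The localization theorem, used there for conjugation cells and
hence for Thom spaces, gives way to an Euler class. The invariant almost
K\"ahler structure and the weight bundles give way to linear algebra in one
tangent space. Besides basic facts on torus actions, we use only the Gysin
sequence of a double cover, the Thom isomorphism and equivariant
Morse--Bott theory.

Two earlier ideas should be credited. The first is Olbermann's
description of conjugation spaces without $\kappa$ and $\sigma$
(\cite[Remark~2.4]{Ol}; see also \cite[\S2]{Ol2}), which he applied to
surgery on $6$-manifolds. Proposition~\ref{criterion} is a form of it, and
we include a proof. The second is due to Kalinin, who showed by a similar
comparison of degrees that the connecting map of the real loci vanishes
for a triple made of two ``effective'' pairs. Kharlamov and R\u asdeaconu
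give an account of this in \cite[\S2.2]{KR}, and they identify conjugation
pairs with maximal effective pairs \cite[Proposition~2.22]{KR}. This opens
another route to the step for triples, but it passes through Kalinin's
spectral sequence, localization, and the formula of Franz and Puppe
\cite{FP} which expresses \eqref{conj} by Steenrod squares. A further
characterization, by Pitsch, Ricka and Scherer \cite{PRS}, rests on
equivariant stable homotopy theory. Our contribution is to show that the
whole theorem can be proved with $\lambda$ alone, so that none of this
machinery is needed.

The proof occupies Sections~\ref{prelim}--\ref{ham}. On the way we recover
the uniqueness, naturality and multiplicativity of frames.
Section~\ref{compl}, which is not needed for the main theorem, treats
spherical conjugation complexes and the Borel construction $M_T$. It also
proves the converse of the main theorem, which we have not seen in the
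literature.

\section{Preliminaries}\label{prelim}

Cohomology groups in negative or non-integral degrees are understood to be
zero. Let $P$ be a pair with involution. For $x\in H^n_C(P)$, write
\[
r(x)=\sum_j x_j\,u^{n-j},\qquad x_j\in H^j(P^\tau).
\]
The coefficients $x_j$ are natural for equivariant maps. Since $r$ and the
K\"unneth isomorphism respect products and connecting maps, we have
\begin{equation}\label{rules}
(ux)_j=x_j,\qquad (xy)_j=\sum_i x_i\,y_{j-i},\qquad
(\delta x)_j=\delta^\tau(x_{j-1}).
\end{equation}
Here $\delta$ is the connecting map of a triple in $H^*_C$, and
$\delta^\tau$ is that of its real locus in $H^*$. The truncated
restriction is
\[
\lambda=\lambda^n\colon H^n_C(P)\to H^{\le n/2}(P^\tau),\qquad
\lambda^n(x)=\sum_{j\le n/2}x_j .
\]
We say that $\lambda$ is bijective, or onto, if $\lambda^n$ is so for
every $n$.

The Gysin sequence of the double cover $EC\times P\to EC\times_CP$ is
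\begin{equation}\label{gysin}
\cdots\to H^{n-1}_C(P)\xrightarrow{\,u\,}H^n_C(P)\xrightarrow{\,\rho\,}
H^n(P)\to H^n_C(P)\xrightarrow{\,u\,}\cdots
\end{equation}
Thus $\ker\rho=uH^*_C(P)$, and $\rho$ is onto exactly when multiplication
by $u$ is injective.

\section{Conjugation pairs}\label{pairs}

Let $K^n$ be the space of those $x\in H^n_C(P)$ with $x_j=0$ for all
$j<n/2$. The conjugation equation says precisely that $\sigma$ takes its
values in $K^*$ and that $\kappa=\lambda\sigma$.

\begin{Proposition}[Olbermann's criterion]\label{criterion}
A pair with involution is a conjugation pair if and only if $\lambda$ is
bijective.
\end{Proposition}

\begin{proof}
Let $P$ be a conjugation pair with frame $(\kappa,\sigma)$, extended by
zero to odd degrees. By \eqref{gysin}, each $x\in H^n_C(P)$ is uniquely of
the form $uy+\sigma(a)$, with $y\in H^{n-1}_C(P)$ and $a\in H^n(P)$. Then
\[
\lambda^n(x)=\big(\lambda^{n-1}(y),\ y_{n/2}+\kappa(a)\big)
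\in H^{<n/2}(P^\tau)\oplus H^{n/2}(P^\tau).
\]
This is a triangular system, so $\lambda^n$ is bijective by induction on $n$.

Conversely, let $\lambda$ be bijective. The map
$x\mapsto\sum_{j<n/2}x_j$ on $H^n_C(P)$ has kernel $K^n$, and its composite
with multiplication by $u$ is the isomorphism $\lambda^{n-1}$. Hence
multiplication by $u$ is injective and
$H^n_C(P)=uH^{n-1}_C(P)\oplus K^n$. In the diagram
\begin{equation}\label{span}
H^n(P)\xleftarrow{\ \rho\ }K^n\xrightarrow{\ \lambda\ }H^{n/2}(P^\tau),
\end{equation}
the left arrow is therefore bijective by \eqref{gysin}, and the right one
is bijective by hypothesis. So $H^{odd}(P)=0$, and
$\sigma=(\rho|_{K^n})^{-1}$ and $\kappa=\lambda\sigma$ form a frame.
\end{proof}

The following consequence, which we shall not need, contains Theorem~3.3,
Proposition~3.11 and Corollary~3.12 of \cite{HHP}.

\begin{Corollary}
The frame of a conjugation pair is unique, natural and multiplicative.
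\end{Corollary}

\begin{proof}
Any frame has $\sigma(H^n(P))\subset K^n$ and $\kappa=\lambda\sigma$, so it
is the one given by the natural diagram \eqref{span}. By \eqref{rules},
$K^{2*}$ is a subring on which both $\rho$ and $\lambda$ are
multiplicative.
\end{proof}

\section{Extension properties}\label{ext}

\subsection{Triples}

\begin{Proposition}\label{triples}
Let $(X,Y,Z)$ be a triple with involution. If $\lambda$ is bijective for
$(X,Y)$ and for $(Y,Z)$, then it is bijective for $(X,Z)$.
\end{Proposition}

\begin{proof}
Given $y\in H^m(Y^\tau,Z^\tau)$, take $x\in H^{2m}_C(Y,Z)$ with
$\lambda(x)=y$. The class $\delta x$ has degree $2m+1$, and
$(\delta x)_j=\delta^\tau(x_{j-1})=0$ for $j\le m$. Thus
$\lambda(\delta x)=0$, so $\delta x=0$ and
$\delta^\tau y=(\delta x)_{m+1}=0$. This proves that $\delta^\tau=0$. By
\eqref{rules} we get $\lambda\delta=0$ in all degrees, and hence
$\delta=0$. The commutative diagram
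\[
\begin{array}{ccccccc}
0\to&H^n_C(X,Y)&\to&H^n_C(X,Z)&\to&H^n_C(Y,Z)&\to0\\[3pt]
&\big\downarrow{\scriptstyle\lambda}&&\big\downarrow{\scriptstyle\lambda}&&
\big\downarrow{\scriptstyle\lambda}\\[3pt]
0\to&H^{\le n/2}(X^\tau,Y^\tau)&\to&H^{\le n/2}(X^\tau,Z^\tau)&\to&
H^{\le n/2}(Y^\tau,Z^\tau)&\to0
\end{array}
\]
therefore has exact rows, and the five lemma applies.
\end{proof}

\subsection{Thom spaces}

Let $V\to B$ be a $C$-equivariant real vector bundle with an invariant
metric, and let $D$ and $S$ be its disk and sphere bundles. Over $B^\tau$
it splits into the eigenbundles $V^+$ and $V^-$ of $\tau$, and
$(D^\tau,S^\tau)$ is the disk and sphere pair of $V^+$. Call $V$
\emph{balanced} if it has rank $2k$ and both $V^+$ and $V^-$ have rank $k$.

\begin{Proposition}\label{thom}
Let $V$ be balanced. Then $\lambda$ is bijective (respectively onto) for
$(D,S)$ if and only if it is so for $B$.
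\end{Proposition}

\begin{proof}
Let $U\in H^{2k}_C(D,S)$ be the Thom class of the Borel construction of
$V$. Let $U^+\in H^k(D^\tau,S^\tau)$ be the Thom class of $V^+$, and
$e\in H^k_C(B^\tau)$ the equivariant Euler class of $V^-$. The Thom class
of a Whitney sum is the product of the Thom classes of the summands, so
$r(U)=U^+e$. Over $BC\times\{b\}$, for $b\in B^\tau$, the Borel
construction of $V^-$ is the sum of $k$ tautological line bundles and has
Euler class $u^k$. Hence $e_0=1$. For $x\in H^n_C(B)$ and any
$n\in\bbz$, we obtain from \eqref{rules} that
\[
\lambda^{n+2k}(Ux)=U^+\,\varepsilon\big(\lambda^n(x)\big),
\]
where $\varepsilon$ is multiplication by the unit $1+e_1+\dots+e_k$ in the
ring
\[
H^*(B^\tau)/H^{>n/2}(B^\tau)=H^{\le n/2}(B^\tau).
\]
The multiplications by $U$ and by $U^+$ are the Thom isomorphisms, and the
result follows.
\end{proof}

\section{Hamiltonian manifolds}\label{ham}

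\subsection{Invariant Morse--Bott functions}\label{morse}

Let $M$ be a closed manifold with a smooth involution $\tau$ and an
invariant Riemannian metric. Let $f$ be a $\tau$-invariant Morse--Bott
function with critical set $F$. Choose regular values $a_0<\dots<a_s$ such
that $f(M)\subset(a_0,a_s)$ and each interval $(a_{i-1},a_i)$ contains
exactly one critical value. Let $F_i$ be the part of $F$ at that value, and
put $M_i=f^{-1}(-\infty,a_i]$.

The basic theorem of equivariant Morse theory \cite[\S4]{Wa} states that
$M_i$ is equivariantly homotopy equivalent, relative to $M_{i-1}$, to
$M_{i-1}\cup_{S_i}D_i$. Here $D_i$ and $S_i$ are the disk and sphere
bundles of the negative normal bundle of $F_i$. By excision, the map
$\lambda$ for $(M_i,M_{i-1})$ is identified with that for $(D_i,S_i)$.

Call $f$ \emph{balanced} if, at each point of $F^\tau$, the index of $f$ is
twice the index of $f|_{M^\tau}$. The latter index is the dimension of the
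$\tau$-fixed part of the negative normal space. So, when $f$ is balanced,
the negative normal bundle is balanced over each component of $F$ which
meets $M^\tau$.

\begin{Proposition}\label{mb}
Let $f$ be balanced. If $\lambda$ is bijective for $F_1,\dots,F_i$, then it
is bijective for $M_i$. In particular, if $F$ is a conjugation space, so is
$M$.
\end{Proposition}

\begin{proof}
Let $B$ be a component of $F_i$. The characteristic function of
$B\cup\tau B$ is a non-zero class in $H^0_C(F_i)$, and $\lambda^0$ is
injective. Hence $B$ contains a fixed point of $\tau$ and is invariant. The
map $\lambda$ for $F_i$ is then the direct sum of those for its components,
so each of these is bijective. By Proposition~\ref{thom}, $\lambda$ is
bijective for $(M_i,M_{i-1})$. As $M_0=\emptyset$, the first assertion
follows from Proposition~\ref{triples} by induction on $i$. The second is
the case $i=s$, combined with Proposition~\ref{criterion}.
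\end{proof}

\subsection{The main theorem}

\begin{Theorem}[Hausmann--Holm--Puppe]\label{main}
Let a torus $T$ act in a Hamiltonian fashion on a compact symplectic
manifold $(M,\omega)$, and let $\tau$ be a smooth involution with
$\tau^*\omega=-\omega$ and $\tau(gx)=g^{-1}\tau(x)$ for $g\in T$ and
$x\in M$. Then $M$ is a conjugation space whenever $M^T$ is one.
\end{Theorem}

\begin{proof}
By Proposition~\ref{mb}, it suffices to find a balanced function with
critical set $M^T$. As in \cite{At,Du}, we use a generic component of the
moment map.

Let $\xi$ generate a dense one-parameter subgroup of $T$. Let $\xi_M$ be
its vector field, and let $f$ be a $T$-invariant function with
$df=\omega(\xi_M,\cdot)$. Since $\tau$ changes the sign of both $\xi_M$ and
$\omega$, it preserves $df$. Replacing $f$ by $(f+f\circ\tau)/2$, we may
assume that $f$ is invariant under $T\rtimes C$. Its critical points are
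the zeros of $\xi_M$, which form the submanifold $M^T$. At $p\in M^T$ the
Hessian is $\omega(A\,\cdot,\cdot)$, where $A$ is the action of $\xi$ on
$T_pM$. Its kernel is $\ker A=(T_pM)^T=T_p(M^T)$, so $f$ is a Morse--Bott
function.

Suppose moreover that $\tau(p)=p$. Give $T_pM$ an inner product invariant
under $T\rtimes C$, and let $N$ be the sum of the negative eigenspaces of
the Hessian. Then $A$ and $\tau$ preserve $N$, the map $A$ is injective on
$N$, and $A\tau=-\tau A$. So $A$ exchanges the two eigenspaces of $\tau$ in
$N$, and $\dim N=2\dim N^\tau$. Thus $f$ is balanced.
\end{proof}

\section{Complements}\label{compl}

\subsection{Conjugation complexes}

A \emph{spherical conjugation complex} is the direct limit $X$ of a
sequence $\emptyset=X_0\subset X_1\subset\cdots$ in which $X_i$ arises from
$X_{i-1}$ by equivariantly attaching copies of the unit disk of some
$\bbc^{k_i}$, with complex conjugation.

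\begin{Proposition}[{\cite[\S5.2]{HHP}}]
A spherical conjugation complex is a conjugation space.
\end{Proposition}

\begin{proof}
The map $\lambda$ is clearly bijective for a discrete set with the trivial
involution. By excision and Proposition~\ref{thom} it is bijective for
$(X_i,X_{i-1})$, and so for each $X_i$ by Proposition~\ref{triples}. Every
compact subset of $X$ lies in some $X_i$, and the coefficients form a
field. Hence $\lambda^n$ for $X$ is the inverse limit of the isomorphisms
$\lambda^n$ for the $X_i$.
\end{proof}

\subsection{The Borel construction}

Write $T=(S^1)^d$ and $T_2=\{\pm1\}^d$. We take
$ET=(S^\infty)^d\subset(\bbc^\infty)^d$ and give $M_T=ET\times_TM$ the
involution $[z,x]\mapsto[\bar z,\tau x]$.

\begin{Corollary}[{\cite[Corollary~8.5]{HHP}}]
In the situation of Theorem~\ref{main}, let $M^T$ be a conjugation space.
Then $M_T$ is a conjugation space with real locus $(M^\tau)_{T_2}$. Hence
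the rings $H^{2*}_T(M)$ and $H^*_{T_2}(M^\tau)$ are isomorphic.
\end{Corollary}

\begin{proof}
As in \cite[\S2]{BGH}, we use finite-dimensional approximations. For
$q\le\infty$, the space $M(q)=(S^{2q+1})^d\times_TM$ fibres over
$Q=(\bbc P^q)^d$ with fibre $M$. A real point of $Q$ has a real
representative $z$, unique up to $T_2$, and $[z,x]$ is fixed exactly when
$\tau x=x$. So the real locus of $M(q)$ is $(S^q)^d\times_{T_2}M^\tau$.

Let $q$ be finite. The function $f$ in the proof of Theorem~\ref{main}
descends to $M(q)$, with critical set $Q\times M^T$. Its indices on $M(q)$
and on $M(q)^\tau$ are those on the fibres, so it is balanced. Each
component $B$ of $M^T$ is a symplectic submanifold and a conjugation space.
Theorem~\ref{main}, applied to the standard action of $(S^1)^{qd}$ on the
first factor, shows that $Q\times B$ is a conjugation space. By
Proposition~\ref{mb}, so is $M(q)$. Finally, for $q>n$ the inclusion
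$M(q)\subset M_T$ induces isomorphisms on the source and the target of
$\lambda^n$.
\end{proof}

\subsection{The converse of the main theorem}

Write $b_j$ for the mod $2$ Betti numbers and $b$ for their sum. We use
Smith's inequality: if a finite $2$-group $G$ acts smoothly on a closed
manifold $W$, then $b(W^G)\le b(W)$ \cite[Chapter~III]{Br}.

\begin{Theorem}
In the situation of Theorem~\ref{main}, if $M$ is a conjugation space, then
so is $M^T$.
\end{Theorem}

\begin{proof}
Take $f$ as in the proof of Theorem~\ref{main}, and keep the notation of
Subsection~\ref{morse}. The action has finitely many isotropy groups, and
the elements of $2$-power order are dense in $T$. So $F=M^T$ is the fixed
set of a finite $2$-subgroup of $T$. The Morse--Bott inequality on $M^\tau$
and Smith's inequality give
\[
b(M)=b(M^\tau)\le b(F^\tau)\le b(F)\le b(M),
\]
so equality holds throughout. From $b(M^\tau)=b(F^\tau)$ it follows that
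$\delta^\tau=0$ for every triple of sublevel sets. From $b(F^\tau)=b(F)$ it
follows that each component $B$ of $F$ is invariant and has
$b(B^\tau)=b(B)>0$.

Assume inductively that $\lambda$ is bijective for $F_1,\dots,F_{i-1}$,
and hence for $M_{i-1}$ by Proposition~\ref{mb}. Let
\[
y\in H^{\le n/2}(M^\tau,M_{i-1}^\tau)\subset H^{\le n/2}(M^\tau),
\]
and write $y=\lambda(x)$ with $x\in H^n_C(M)$. As $\lambda$ is injective
for $M_{i-1}$, the class $x$ vanishes on $M_{i-1}$ and comes from
$H^n_C(M,M_{i-1})$. Thus $\lambda$ is onto for $(M,M_{i-1})$. Since
$H^*(M^\tau,M_{i-1}^\tau)\to H^*(M_i^\tau,M_{i-1}^\tau)$ is onto, $\lambda$
is onto for $(M_i,M_{i-1})$. By Proposition~\ref{thom}, it is onto for each
component $B$ of $F_i$. Together with \eqref{gysin}, this gives
\begin{equation}\label{count}
\sum_{j\le n/2}b_j(B^\tau)\ \le\ \dim H^n_C(B)\ \le\ \sum_{j\le n}b_j(B)
\qquad(n\in\bbz).
\end{equation}
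Now $B$ is symplectic, say of dimension $2l$, and $B^\tau$ is a Lagrangian
submanifold, of dimension $l$. Add the inequalities \eqref{count} for $n$
and for $2l-1-n$. By Poincar\'e duality, the left sides add up to
$b(B^\tau)$ and the right sides to $b(B)$. These numbers are equal, so
\eqref{count} consists of equalities, and $\lambda$ is bijective for $B$.
This completes the induction, and Proposition~\ref{criterion} gives the
theorem.
\end{proof}

\end{document}
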